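\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\JS}{\mathrm{JS}}
\newcommand{\BMO}{\mathcal{BMO}}

\begin{document}

\title[Hardy norms and relative entropy]{Hardy norms, relative entropy and John-Nirenberg inequality for noncommutative martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute, up to absolute constants, the $\Hh_1$-norm of every positive noncommutative martingale on every filtration: it is the trace plus the sum of the quantum Jensen-Shannon divergences of consecutive terms. For regular filtrations the sum can be replaced by the relative entropy of the last term with respect to the first. This gives the noncommutative $L\log L$ theorem of Gundy and Stein. We then prove the John-Nirenberg inequality in a trace exponential form, and show that for regular filtrations it characterizes the operators dominated by elements of $\BMO$. Finally, we find an exact formula for relative entropy in terms of conjugate operators. It yields the theorems of Zygmund and M.~Riesz, with best constants, for all finite subdiagonal algebras.
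\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the size of the elements of the noncommutative martingale spaces $\Hh_1$ and $\BMO$. Pisier and Xu \cite{PX} introduced these spaces and proved that they are in duality. Junge and Musat \cite{JM} obtained a John-Nirenberg theorem for moments, which Hong and Mei \cite{HM} extended to all $p>0$ and localized to projections. For atomic decompositions see \cite{BCPY,HM,CRX}.

We first recall the classical picture. The John-Nirenberg theorem asserts that
\begin{equation}\label{cl1}
\big\|\mathbb E_n e^{c|x-x_{n-1}|}\big\|_\infty\le2\qquad\text{if }\|x\|_{BMO}\le1.
\end{equation}
Its dual form is $L\log L\subset H_1$. Gundy \cite{Gu} proved the converse for positive martingales on regular filtrations, so that
\begin{equation}\label{cl2}
\|\rho\|_{H_1}\simeq \mathbb E\rho+\mathbb E\big(\rho\log(\rho/\rho_1)\big),\qquad\rho\ge0.
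\end{equation}
The Euclidean version is due to Stein \cite{St}, and the version for conjugate functions to Zygmund and M.~Riesz \cite[Ch.~VII]{Zy}.

In the noncommutative case, Randrianantoanina proved that $L\log L\subset\Hh_1$ \cite{R05} and that conjugation maps $L\log L$ to $L_1$ \cite{R98}. To our knowledge neither converse was known. The usual proof of \eqref{cl2} uses the maximal function, whose noncommutative $L_1$-norm is not equivalent to the $\Hh_1$-norm \cite{JX}. Moreover the literal analogue of \eqref{cl1} is false, by Hong and Mei's negative answer \cite[\S5]{HM} to a question of Junge and Musat.

Let $(\M,\tau)$ be a von Neumann algebra with a normal faithful tracial state and a filtration $(\M_n)_{n\ge1}$. For $a,b\in L_1^+(\M)$ let $D(a\|b)=\tau(a\log a-a\log b)$ be Umegaki's relative entropy, and let
$$\JS(a,b)=\tfrac12D\big(a\,\big\|\,\tfrac{a+b}2\big)+\tfrac12D\big(b\,\big\|\,\tfrac{a+b}2\big)$$
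be the quantum Jensen-Shannon divergence. The $\Hh_1$-norm is defined as an infimum over all splittings into a column part and a row part. Our main result evaluates this infimum on the positive cone.

\begin{main}\label{A}
Let $\rho=(\rho_n)$ be a positive martingale with respect to an arbitrary filtration, and put $\J(\rho)=\sum_{k\ge2}\JS(\rho_k,\rho_{k-1})$. Then $\rho\in\Hh_1$ if and only if $\J(\rho)<\infty$, and
$$\max\Big\{\tau(\rho_1),\ \frac4{3\pi}\J(\rho)\Big\}\le\|\rho\|_{\Hh_1}\le C\big(\tau(\rho_1)+\J(\rho)\big).$$
\end{main}

For commutative $\M$, $\J(\rho)$ is comparable to the expectation of the familiar Hellinger sum $\sum_k(\sqrt{\rho_k}-\sqrt{\rho_{k-1}})^2$, and we claim no novelty. For matrices the Hellinger sum gives the wrong answer (Remark \ref{hell}). Theorem \ref{A} also extends to type III algebras (Corollary \ref{III}).

A filtration is \emph{$R$-regular} if $\rho_k\le R\rho_{k-1}$ for all positive martingales and all $k\ge2$. In this case we recover \eqref{cl2}.

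\begin{main}\label{B}
If the filtration is $R$-regular, then for all $\rho\in L_1^+(\M)$,
$$\frac{c}{\log(R+1)}\big(\tau(\rho)+D(\rho\|\rho_1)\big)\le\|\rho\|_{\Hh_1}\le C\big(\tau(\rho)+D(\rho\|\rho_1)\big).$$
In particular, when $\M_1=\mathbb C$, a positive operator is in $\Hh_1$ if and only if it is in $L\log L$. The upper estimate holds for every filtration.
\end{main}

For matrix-valued dyadic martingales, $D(\rho\|\rho_1)$ is the Holevo information of the ensemble $\rho$, and the constants do not depend on the size of the matrices.

Our second topic is \eqref{cl1}. Its false analogue can be written as $\tau(e^he^{c|x-x_{n-1}|})\le2\tau(e^h)$ for all selfadjoint $h\in\M_n$. It becomes true when the two exponentials are merged, and then nothing more can be said about size.

\begin{main}\label{C}
Let $n\ge1$.
\begin{enumerate}[\rm(i)]
\item If $\|x\|_{\BMO}\le1$, then for all selfadjoint $h\in\M_n$,
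$$\tau\big(\exp(h+c|x-x_{n-1}|)\big)\le2\tau(\exp h).$$
\item Let the filtration be $R$-regular. Suppose that $V\in L_1^+(\M)$ satisfies $\tau(\exp(h+V))\le2\tau(\exp h)$ for all selfadjoint $h\in\M_n$. Then $V\le C_R(1+x)$ for some selfadjoint $x$ with $x_n=0$ and $\|x\|_{\BMO}\le1$.
\end{enumerate}
\end{main}

For conjugate operators, Theorem \ref{B} turns into an identity. Let $\mathcal A\subset\M$ be a finite maximal subdiagonal algebra with expectation $\Phi$, and let $\tilde\rho$ be the conjugate of $\rho$. For upper triangular matrices, $\Phi\rho$ is the diagonal of $\rho$ and $\tilde\rho=(i\,\mathrm{sgn}(j-k)\rho_{jk})$.

\begin{main}\label{D}
For all $\rho\in L_1^+(\M)$ we have, in $[0,\infty]$,
\begin{equation}\label{id}
D(\rho\|\Phi\rho)=\int_0^\infty\frac{\tau\big((\tilde\rho-s\rho)_+\big)+\tau\big((-\tilde\rho-s\rho)_+\big)}{1+s^2}\,ds.
\end{equation}
Consequently $\tilde\rho\in L_1(\M)$ if and only if $D(\rho\|\Phi\rho)<\infty$. If $\tau(\rho)=1$, then
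\begin{equation}\label{ZR}
\int_0^{\|\tilde\rho\|_1}\arctan s\,ds\le D(\rho\|\Phi\rho)\le\frac\pi2\|\tilde\rho\|_1.
\end{equation}
On the circle the left bound is attained for every value of $\|\tilde\rho\|_1$, and $\pi/2$ is best possible.
\end{main}

The scalar Zygmund constant is due to Pichorides \cite{Pi}. Long \cite{Lo} recently found the sharp $L_p$ bounds, $1<p<\infty$, for the Schatten-valued Hilbert transform and for subdiagonal Riesz projections. Theorem \ref{D} treats $p=1$, in both directions.

Several of our tools are borrowed. The representation \eqref{js} of $\JS$ by Sra's log-determinant divergence \cite{Sr} is due to Virosztek \cite{Vi}; see \cite{Zh} for finite von Neumann algebras. The use of nested Cuculescu projections \cite{Cu} at all dyadic levels follows \cite{R05}. Bounding quadratic sums by increments of a log-determinant is standard in regression theory \cite{LW}. Section 5 combines determinants, as in the theory of Volterra operators \cite{GK}, with an eigenvalue count in the spirit of Frenkel's formula \cite{Fr}. The main new step is the convex potential of Section 3.1.

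Section 2 collects the facts on entropy that we need. Theorems \ref{A} and \ref{B} are proved in Section 3, Theorem \ref{C} in Section 4 and Theorem \ref{D} in Section 5. We write $c,C$ for positive absolute constants and $C_R$ for constants depending only on $R$.

\section{Preliminaries and notations}

The union of the $\M_n$ is assumed $w^*$-dense in $\M$, and $\E_n$ is the trace preserving conditional expectation onto $\M_n$. We write $x_n=\E_nx$, $x_0=0$, $dx_n=x_n-x_{n-1}$ and $S_c(x)=(\sum_k|dx_k|^2)^{1/2}$. The space $\Hh_1$ is the completion of the finite $L_1$-martingales for
$$\|x\|_{\Hh_1}=\inf_{x=y+z}\big(\|S_c(y)\|_1+\|S_c(z^*)\|_1\big).$$
Each $\E_N$ is a contraction on $\Hh_1$, and $\|x_1\|_{\Hh_1}=\|x_1\|_1$. For fixed $N$ the norms $\|\cdot\|_1$, $\|S_c(\cdot)\|_1$ and $\|\cdot\|_{\Hh_1}$ are equivalent on $L_1(\M_N)$. Put
$$\|x\|_{\BMO}^2=\sup_n\max\Big\{\Big\|\E_n\sum_{k\ge n}|dx_k|^2\Big\|_\infty,\ \Big\|\E_n\sum_{k\ge n}|dx_k^*|^2\Big\|_\infty\Big\}.$$
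By \cite{PX}, $\Hh_1^*=\BMO$ with absolute constants, under the pairing $\sum_k\tau(dx_k^*dy_k)$.

For a measurable operator $a$ with $\log^+|a|\in L_1$, let $\ell(a)=\tau(\log|a|)$ be the logarithm of the Fuglede-Kadison determinant. Such operators form an algebra, on which $\ell(ab)=\ell(a)+\ell(b)$ \cite{HS}.

Let $a,b\in L_1^+(\M)$. Since left and right multiplications commute, there is a probability measure $\nu$ on $[0,\infty)^2$ with $\tau(f(a)g(b))=\int f(s)g(t)\,d\nu$ for bounded Borel $f,g$. The precise meaning of $D(a\|b)$ is $\int s\log(s/t)\,d\nu$. The integrand in the elementary identity
$$s\log\frac st-s+t=\int_0^\infty\Big(\frac{s-t}{\lambda+t}-\log\frac{\lambda+s}{\lambda+t}\Big)d\lambda$$
is nonnegative. Integrating against $\nu$ gives
\begin{equation}\label{klein}
D(a\|b)-\tau(a-b)=\int_0^\infty\Big[\tau\big((a-b)(\lambda+b)^{-1}\big)-\ell(\lambda+a)+\ell(\lambda+b)\Big]d\lambda,
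\end{equation}
with a nonnegative bracket. In particular $|\ell(\lambda+a)-\ell(\lambda+b)|\le\|a-b\|_1/\lambda$.

For invertible $w\in\M_+$, and in particular for a scalar $w=\lambda>0$, set
$$\delta_w(a,b)=\ell\big(w+\tfrac{a+b}2\big)-\tfrac12\ell(w+a)-\tfrac12\ell(w+b).$$
Let $\E$ be a trace preserving conditional expectation. From \eqref{klein} we get
\begin{align}
D(a\|\E a)&=\int_0^\infty\big[\ell(\lambda+\E a)-\ell(\lambda+a)\big]d\lambda,\label{ent}\\
\JS(a,b)&=\int_0^\infty\delta_\lambda(a,b)\,d\lambda.\label{js}
\end{align}
Both integrands are nonnegative. By Fatou's lemma, both quantities are lower semicontinuous for the $L_1$-norm.

For selfadjoint $d\in\M$ let $Q_w(d)=\tau(w^{-1}dw^{-1}d)$. At $t=0$, the first two derivatives of $\ell(w+td)$ are $\tau(w^{-1}d)$ and $-Q_w(d)$. Hence, for $a,b\in\M_+$,
\begin{equation}\label{taylor}
\delta_w(a,b)=\frac12\int_0^1\min(t,1-t)\,Q_{w+(1-t)a+tb}(b-a)\,dt.
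\end{equation}
The weight here has total mass $1/8$. If $0\le u\le v$, then $\tau(udud)\le\tau(vdud)\le\tau(vdvd)$. Thus $Q_w(d)$ decreases when $w$ increases.

\begin{lemma}\label{div}
Let $a,b\in L_1^+(\M)$, $\lambda>0$ and $f_\lambda(s)=s/(\lambda+s)$.
\begin{enumerate}[\rm(i)]
\item $\delta_\lambda(a,b)$ is nonincreasing in $\lambda$, and $\delta_\lambda(qaq,qbq)\le\delta_\lambda(a,b)$ for every projection $q$.
\item If $a,b\le\lambda$, then $\|a-b\|_2^2\le32\lambda^2\delta_\lambda(a,b)$.
\item $\|f_\lambda(a)-f_\lambda(b)\|_2^2\le8\delta_\lambda(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All terms are continuous in $L_1$, so we may take $a,b$ bounded. Part (ii) and the monotonicity in $\lambda$ follow from \eqref{taylor}. Given $v\in\M_+$, let $u=q(\lambda+qvq)^{-1}q$. Then $u(\lambda+v)u=u$, so $(\lambda+v)^{1/2}u(\lambda+v)^{1/2}$ is a projection and $u\le(\lambda+v)^{-1}$. Therefore
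$$Q_{\lambda+qvq}(qdq)=\tau(udud)\le Q_{\lambda+v}(d),$$
and \eqref{taylor} gives (i).

For (iii) let $m=\lambda+(a+b)/2$ and $z=\frac12m^{-1/2}(b-a)m^{-1/2}$. Then $\lambda+a=m^{1/2}(1-z)m^{1/2}$ and $\lambda+b=m^{1/2}(1+z)m^{1/2}$, whence
$$\delta_\lambda(a,b)=-\tfrac12\tau(\log(1-z^2))\ge\tfrac12\|z\|_2^2.$$
With $g=(1-z^2)^{-1/2}m^{-1/2}$ we have
$$2g^*g=(\lambda+a)^{-1}+(\lambda+b)^{-1}\le2/\lambda,\qquad f_\lambda(b)-f_\lambda(a)=2\lambda g^*zg.$$
So $\|f_\lambda(b)-f_\lambda(a)\|_2\le2\|z\|_2$.
\end{proof}

\section{Hardy norm of positive martingales}

In this section $\rho$ is a positive martingale. For $k\ge2$ we abbreviate $\gamma_k(\lambda)=\delta_\lambda(\rho_k,\rho_{k-1})$ and $m_k=(\rho_k+\rho_{k-1})/2$.

\subsection{The lower estimate}
We compare the two sides at each level $\lambda$ separately. The idea is to replace the scalar $\lambda$ by an increasing operator weight, and to pay for the change with the determinant of that weight.

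\begin{lemma}\label{key}
Let $\rho=y+y^*\ge0$ with $y\in\M_N$. Then for all $\lambda>0$,
$$\sum_{k=2}^N\gamma_k(\lambda)\le\frac32\,\tau\Big(\log\Big(1+\frac{S_c(y)^2}{\lambda^2}\Big)\Big).$$
\end{lemma}

\begin{proof}
Let $W_k=\lambda+\lambda^{-1}\sum_{i=2}^k|dy_i|^2\in\M_k$, so that $W_1=\lambda$. Put
$$\Delta_k=\ell(W_k)-\ell(W_{k-1}),\qquad F_k(a)=\ell(W_k+a)-\ell(\lambda+a)\quad(a\in\M_+).$$
With $v=W_k-W_{k-1}\ge0$,
$$F_k(a)-F_{k-1}(a)=\int_0^1\tau\big((a+W_{k-1}+tv)^{-1}v\big)\,dt.$$
The right side decreases in $a$ and equals $\Delta_k$ for $a=0$. Hence
\begin{equation}\label{inc}
F_{k-1}\le F_k\le F_{k-1}+\Delta_k,\qquad\lambda^{-1}\tau\big(W_k^{-1}|dy_k|^2\big)\le\Delta_k.
\end{equation}

Each $F_k$ is convex, since its Hessian at $a$ is $Q_{\lambda+a}-Q_{W_k+a}\ge0$. The gradient of $F_{k-1}$ at $\rho_{k-1}$ belongs to $\M_{k-1}$, so it is orthogonal to $d\rho_k$. Therefore
$$F_k(m_k)\ge F_{k-1}(m_k)\ge F_{k-1}(\rho_{k-1}).$$
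Together with \eqref{inc} this gives
\begin{align*}
\gamma_k(\lambda)-\delta_{W_k}(\rho_k,\rho_{k-1})
&=\tfrac12F_k(\rho_k)+\tfrac12F_k(\rho_{k-1})-F_k(m_k)\\
&\le\tfrac12\big(F_k(\rho_k)-F_{k-1}(\rho_{k-1})\big)+\tfrac12\Delta_k.
\end{align*}
Next, by \eqref{taylor}, the relation $d\rho_k=dy_k+dy_k^*$, the bound $W_k\ge\lambda$ and \eqref{inc},
$$\delta_{W_k}(\rho_k,\rho_{k-1})\le\tfrac18Q_{W_k}(d\rho_k)\le\tfrac12\big\|W_k^{-1/2}dy_kW_k^{-1/2}\big\|_2^2\le\tfrac12\Delta_k.$$
Add the last two estimates and sum over $k$. As $F_1=0$ and $F_N\le\sum_k\Delta_k$, we obtain
$$\sum_k\gamma_k(\lambda)\le\tfrac32\sum_k\Delta_k=\tfrac32\,\ell(W_N/\lambda).$$
Since $W_N/\lambda\le1+S_c(y)^2/\lambda^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of the lower estimate in Theorem \ref{A}]
We have $\tau(\rho_1)\le\|\rho_N\|_{\Hh_1}\le\|\rho\|_{\Hh_1}$. So it is enough to bound $\J(\rho)$ for $\rho\in L_1^+(\M_N)$, and by lower semicontinuity we may assume $\rho$ bounded. Since $\int_0^\infty\log(1+s^2/\lambda^2)\,d\lambda=\pi s$, Lemma \ref{key} and \eqref{js} give
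$$\J(\rho)\le\tfrac{3\pi}2\|S_c(y)\|_1\qquad\text{whenever }\rho=y+y^*,\ y\in\M_N.$$
Truncating the imaginary part of $y$ extends this to $y\in L_1(\M_N)$. Given $\rho=u+v$ in $L_1(\M_N)$, take $y=(u+v^*)/2$. Then $\J(\rho)\le\frac{3\pi}4(\|S_c(u)\|_1+\|S_c(v^*)\|_1)$, as required.
\end{proof}

\subsection{The upper estimate}
Fix $\lambda>0$. Cuculescu's projections $q_k=q_k^\lambda\in\M_k$ are defined by $q_0=1$ and
$$b_k=q_{k-1}\rho_kq_{k-1},\qquad q_k=q_{k-1}-\mathbf 1_{(\lambda,\infty)}(b_k).$$
They decrease with $k$, and $a_k:=q_k\rho_kq_k=b_k\mathbf 1_{[0,\lambda]}(b_k)\le\lambda$.

\begin{lemma}\label{cuc}
For $N\ge1$ and $k\ge2$,
$$\tau(1-q_N)\le4\|f_\lambda(\rho_1)\|_2^2+32\sum_{i\ge2}\gamma_i(\lambda),\qquad\|q_kd\rho_kq_k\|_2^2\le32\lambda^2\gamma_k(\lambda).$$
\end{lemma}

\begin{proof}
Both $q_k\rho_kq_k$ and $q_k\rho_{k-1}q_k$ are at most $\lambda$. So the second estimate follows from Lemma \ref{div} (ii) and (i).

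Write $f=f_\lambda$. As $f\ge1/2$ on $(\lambda,\infty)$,
$$\tfrac14\tau(q_{k-1}-q_k)\le\|f(b_k)\|_2^2-\|f(a_k)\|_2^2,\qquad k\ge1.$$
For $k\ge2$ we have $\E_{k-1}b_k=a_{k-1}$, so $\E_{k-1}f(b_k)\le f(a_{k-1})$ by operator concavity. Using Lemma \ref{div} (iii) and (i),
\begin{align*}
\|f(b_k)\|_2^2-\|f(a_{k-1})\|_2^2
&=\|f(b_k)-f(a_{k-1})\|_2^2+2\tau\big(f(a_{k-1})(f(b_k)-f(a_{k-1}))\big)\\
&\le8\delta_\lambda(b_k,a_{k-1})\le8\gamma_k(\lambda).
\end{align*}
Summing, and recalling that $b_1=\rho_1$, gives the first estimate.
\end{proof}

\begin{proof}[Proof of the upper estimate in Theorem \ref{A}]
Suppose $K=\tau(\rho_1)+8\J(\rho)<\infty$. For $j\in\mathbb Z$ define
$$e_{k,j}=\bigwedge_{i\ge j}q_k^{2^i},\qquad w_k=\sum_{j\in\mathbb Z}2^j(1-e_{k,j}).$$
The projections $e_{k,j}\in\M_k$ increase with $j$ and decrease with $k$. So $(w_k)$ is adapted and increasing, with $w_0=0$.

A nonincreasing function $G\ge0$ satisfies $\sum_j2^jG(2^j)\le2\int_0^\infty G$. Also $\int_0^\infty f_\lambda(s)^2d\lambda=s$. Hence Lemma \ref{cuc} and \eqref{js} yield
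\begin{gather}
\tau(w_k)\le2\sum_i2^i\tau\big(1-q_k^{2^i}\big)\le16K,\label{w}\\
\sum_j2^{-j}\|e_{k,j+1}d\rho_ke_{k,j+1}\|_2^2\le128\,\JS(\rho_k,\rho_{k-1}).\label{en}
\end{gather}

Fix $k\ge2$ and let $P_ju=e_{k,j}ue_{k,j}$. As $j\to+\infty$, $P_jd\rho_k\to d\rho_k$ in $L_1$ by \eqref{w}. As $j\to-\infty$, $\|P_jd\rho_k\|_\infty\le2^j\to0$. Since $P_{j+1}-P_j=(\mathrm{id}-P_j)P_{j+1}$, every $u\in\M$ satisfies
$$\tau(u\,d\rho_k)=\sum_j\tau\big((u-P_ju)\,P_{j+1}d\rho_k\big).$$
Moreover $\|u-P_ju\|_2^2\le\|(1-e_{k,j})u\|_2^2+\|u(1-e_{k,j})\|_2^2$. By the Cauchy-Schwarz inequality and \eqref{en},
\begin{equation}\label{one}
|\tau(u\,d\rho_k)|^2\le128\,\JS(\rho_k,\rho_{k-1})\,\tau\big(w_k(u^*u+uu^*)\big).
\end{equation}

Now let $\|x\|_{\BMO}\le1$. Then
$$\sum_k\tau\big(w_k|dx_k|^2\big)=\sum_i\tau\Big((w_i-w_{i-1})\,\E_i\sum_{k\ge i}|dx_k|^2\Big)\le16K,$$
and likewise for $x^*$. Apply \eqref{one} to $u=dx_k^*$, sum over $n<k\le N$, and use Cauchy-Schwarz again. By duality,
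$$\|\rho_N-\rho_n\|_{\Hh_1}\le CK^{1/2}\Big(\sum_{n<k\le N}\JS(\rho_k,\rho_{k-1})\Big)^{1/2},\qquad 1\le n<N.$$
Thus $(\rho_N)$ is a Cauchy sequence in $\Hh_1$, and the case $n=1$ is the desired bound.
\end{proof}

\subsection{Regular filtrations and type III algebras}

\begin{proof}[Proof of Theorem \ref{B}]
Since $\E_{k-1}m_k=\rho_{k-1}$, we have $\ell(\lambda+m_k)\le\ell(\lambda+\rho_{k-1})$. Therefore
$$\gamma_k(\lambda)\le\tfrac12\big[\ell(\lambda+\rho_{k-1})-\ell(\lambda+\rho_k)\big].$$
Summing and integrating gives $\J(\rho)\le\frac12D(\rho\|\rho_1)$. The upper estimate now follows from Theorem \ref{A}.

For the lower estimate, lower semicontinuity again reduces us to bounded $\rho\in\M_N$. Fix $k$, and put $a=\rho_{k-1}$, $b=\rho_k$, $v_t=(1-t)a+tb$ and
$$\Gamma(v)=\int_0^\infty Q_{\lambda+v}(b-a)\,d\lambda.$$
The function $\Gamma$ is decreasing on $\M_+$, and $\Gamma(\kappa v)=\Gamma(v)/\kappa$ for $\kappa>0$. Because $b\le Ra$,
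$$(1-t)\max\{t,(R+1)^{-1}\}(a+b)\le v_t\le a+b.$$
So \eqref{taylor} gives $\JS(a,b)\ge\Gamma(a+b)/8$. The derivative of $\ell(\lambda+v_t)$ vanishes at $t=0$. Taylor's formula and \eqref{ent} therefore give
$$D(b\|a)=\int_0^1(1-t)\Gamma(v_t)\,dt\le\Gamma(a+b)\int_0^1\min\{t^{-1},R+1\}\,dt.$$
By \eqref{ent}, the entropies $D(\rho_k\|\rho_{k-1})$ add up to $D(\rho\|\rho_1)$. Hence $D(\rho\|\rho_1)\le8(1+\log(R+1))\J(\rho)$, and Theorem \ref{A} completes the proof.
\end{proof}

\begin{remark}\label{hell}
In Theorem \ref{A} one cannot replace $\JS(a,b)$ by $\|a^{1/2}-b^{1/2}\|_2^2$. We use a rank one example of the kind considered in \cite{HP}. Take the dyadic filtration generated by independent signs $\varepsilon_2,\dots,\varepsilon_{n+1}$, with coefficients in $M_{n+1}$. We use the trace $\mathbb E\otimes\mathrm{Tr}$, as the normalization plays no role. With $(e_j)$ the canonical basis, let
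$$v_k=e_1+n^{-1/2}\sum_{j=2}^k\varepsilon_je_j,\qquad\rho_k=v_kv_k^*+\frac1n\sum_{j>k}e_je_j^*.$$
This is a positive martingale of trace $2$. Since $\rho_k^{1/2}=v_kv_k^*/|v_k|+n^{-1/2}\sum_{j>k}e_je_j^*$, we have $\sum_k\|\rho_k^{1/2}-\rho_{k-1}^{1/2}\|_2^2\le C$. But $D(\rho_{n+1}\|\rho_1)=\log(4n)$, so $\|\rho\|_{\Hh_1}\simeq\log(4n)$ by Theorem \ref{B}.
\end{remark}

In the next statement $\Hh_1$ is defined with Haagerup's $L_1$, and $\JS$ with Araki's relative entropy.

\begin{corollary}\label{III}
Let $\M$ be any von Neumann algebra with a normal faithful state preserved by the expectations $\E_n$. Let $\psi\in\M_*^+$ and $\psi_k=\psi\circ\E_k$. Then, with absolute constants,
$$\|\psi_N\|_{\Hh_1}\simeq\psi(1)+\sum_{k=2}^N\JS(\psi_k,\psi_{k-1}).$$
\end{corollary}

\begin{proof}
Haagerup's reduction \cite{HJX} provides an algebra $\mathcal R\supset\M$, increasing finite subalgebras $\mathcal R_m$ with $w^*$-dense union, and normal conditional expectations $\Psi:\mathcal R\to\M$ and $\Psi_m:\mathcal R\to\mathcal R_m$. One has $\omega\circ\Psi_m\to\omega$ in norm for all $\omega\in\mathcal R_*$. The $\E_n$ extend to conditional expectations on $\mathcal R$ that commute with $\Psi$ and $\Psi_m$ and preserve the trace of $\mathcal R_m$.

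Apply Theorem \ref{A} to the restriction of $\psi_N\circ\Psi$ to $\mathcal R_m$. The embeddings of preduals given by $\Psi$ and $\Psi_m$, and their left inverses, are completely contractive and intertwine the $\E_n$. So these embeddings preserve $\Hh_1$-norms, and the norms of the restrictions tend to $\|\psi_N\|_{\Hh_1}$. Relative entropy is unchanged by composition with $\Psi$ and is continuous along increasing subalgebras \cite[Ch.~5]{OP}. So the divergences converge as well.
\end{proof}

\section{John-Nirenberg inequality}

\subsection{The exponential form}
We start from the theorem of Junge and Musat \cite{JM}, in the range given by \cite[\S3.1]{HM}. There is an absolute constant $c_0$ such that
\begin{equation}\label{jm}
\|(x-x_{n-1})b\|_p\le c_0\,p\,\|x\|_{\BMO}\|b\|_p,\qquad b\in\M_n,\ 1\le p<\infty.
\end{equation}

\begin{proof}[Proof of Theorem \ref{C} (i)]
Add a constant to $h$ so that $\sigma=e^h$ has trace $1$. By Fatou's lemma it suffices to bound $\tau(e^{h+cV})$ for $V=\min(|x-x_{n-1}|,r)$, uniformly in $r>0$. By \eqref{jm}, $\|\sigma^{1/p}V\|_p=\|V\sigma^{1/p}\|_p\le c_0p$. The three lines lemma then gives
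\begin{equation}\label{3l}
\|\sigma^sV\sigma^t\|_p\le c_0p\qquad(s,t\ge0,\ s+t=1/p\le1).
\end{equation}

Let $\Sigma_k=\{s_i>0,\ s_1+\dots+s_k=1\}$, with measure $ds=ds_1\cdots ds_{k-1}$. Integrating the Dyson expansion of $\frac d{dc}\tau(e^{h+cV})=\tau(Ve^{h+cV})$ gives
$$\tau(e^{h+cV})=1+\sum_{k\ge1}\frac{c^k}k\int_{\Sigma_k}\tau(\sigma^{s_1}V\cdots\sigma^{s_k}V)\,ds.$$
Put $s_{k+1}=s_1$ and $u_i=\log(s_i/s_{i+1})$. Regroup the product cyclically into the factors $\sigma^{s_i/2}V\sigma^{s_{i+1}/2}$. H\"older's inequality with exponents $2/(s_i+s_{i+1})$ and \eqref{3l} bound the integrand by
$$c_0^k\prod_{i=1}^k\frac2{s_i+s_{i+1}}=\frac{c_0^k}{s_1\cdots s_k}\prod_{i=1}^k\frac1{\cosh(u_i/2)}.$$
The map $s\mapsto(u_1,\dots,u_{k-1})$ carries $ds/(s_1\cdots s_k)$ to Lebesgue measure on $\mathbb R^{k-1}$. Bound the factor $i=k$ by $1$, and use $\int_{\mathbb R}du/\cosh(u/2)=2\pi$. The integral over $\Sigma_k$ is then at most $c_0^k(2\pi)^{k-1}$. For $c=1/(4\pi c_0)$ we obtain $\tau(e^{h+cV})\le1+\frac{\log2}{2\pi}<2$.
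\end{proof}

\subsection{The converse}

\begin{proof}[Proof of Theorem \ref{C} (ii)]
Let $\|\cdot\|$ be the $\Hh_1$-norm of the filtration $(\M_k)_{k\ge n}$. Take an invertible $\rho\in\M_+$ of trace $1$, and put $g=\log\rho_n+\min(V,r)$. By hypothesis and trace monotonicity, $\tau(e^g)\le2$. The inequality $D(\rho\,\|\,e^g/\tau(e^g))\ge0$ therefore gives
$$\tau(\rho\min(V,r))\le D(\rho\|\rho_n)+\log2.$$
Let $r\to\infty$ and apply Theorem \ref{B}. By homogeneity and continuity,
$$\tau(\rho V)\le C_R\|\rho\|\qquad\text{for all }\rho\in\M_+.$$

For selfadjoint $a\in\M$ set
$$p(a)=\inf_{\rho\in\M_+}\big(C_R\|a+\rho\|-\tau(\rho V)\big).$$
This functional is sublinear, $|p(a)|\le C_R\|a\|$, and $p(-\rho)\le-\tau(\rho V)$ for $\rho\ge0$. The Hahn-Banach theorem gives a real linear $\varphi\le p$. Thus $|\varphi(a)|\le C_R\|a\|$ and $\varphi(\rho)\ge\tau(\rho V)$ for $\rho\ge0$.

By duality, $\varphi=\tau(y\,\cdot)$ for a selfadjoint $y$ whose $\BMO$-norm relative to $(\M_k)_{k\ge n}$ is at most some $C'_R$. Then $V\le y$, $\|y_n\|_\infty\le C'_R$, and $\|y-y_n\|_{\BMO}\le C'_R$ for the original filtration. So $x=(y-y_n)/C'_R$ has the required properties.
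\end{proof}

\section{The theorems of Zygmund and M. Riesz}

Let $\mathcal A$ be a finite maximal subdiagonal algebra of $\M$. Thus $\mathcal A$ is a $w^*$-closed unital subalgebra, $\mathcal A+\mathcal A^*$ is $w^*$-dense in $\M$, and the trace preserving expectation $\Phi$ onto $\mathcal A\cap\mathcal A^*$ is multiplicative on $\mathcal A$. Let $H^2$ be the closure of $\mathcal A$ in $L_2$. The conjugate of a selfadjoint $\rho\in L_2$ is the unique selfadjoint $\tilde\rho$ with $\rho+i\tilde\rho\in H^2$ and $\Phi\tilde\rho=0$. We use two known results.
\begin{enumerate}[\rm(a)]
\item Conjugation extends to a bounded map from $L_1$ to $L_{1,\infty}$ \cite{R98}.
\item If $G\in H^2$ and $\ell(G)>-\infty$, then $G=uh$, where $u\in\mathcal A$ is unitary and $h\in H^2$ is outer; in particular $\ell(h)=\ell(\Phi h)$ \cite{BL}.
\end{enumerate}

\begin{lemma}\label{det}
Let $\rho\in L_1^+(\M)$, $\lambda>0$ and $Z_\lambda=(\lambda+\rho)^{-1/2}\tilde\rho\,(\lambda+\rho)^{-1/2}$. Then
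$$\ell(\lambda+\Phi\rho)-\ell(\lambda+\rho)=\tfrac12\tau\big(\log(1+Z_\lambda^2)\big).$$
\end{lemma}

\begin{proof}
Let $G=\lambda+\rho+i\tilde\rho=(\lambda+\rho)^{1/2}(1+iZ_\lambda)(\lambda+\rho)^{1/2}$. Then $\|G^{-1}\|_\infty\le1/\lambda$ and $\ell(G)=\ell(\lambda+\rho)+\frac12\tau(\log(1+Z_\lambda^2))$. We must show that $\ell(G)=\ell(\lambda+\Phi\rho)$.

Suppose first that $\rho$ is bounded, and write $G=uh$ as in (b). The element $\xi=1-u\Phi(u)^*\in\mathcal A$ satisfies $\xi^*u=u-\Phi(u)$. Since $\Phi$ is multiplicative,
$$\tau(\xi^*G\xi)=\tau\big((u-\Phi(u))h\xi\big)=0.$$
The real part of the left side is at least $\lambda\|\xi\|_2^2$. So $\xi=0$ and $u=\Phi(u)$. Consequently
$$\ell(G)=\ell(h)=\ell(u\Phi h)=\ell(\Phi G)=\ell(\lambda+\Phi\rho).$$

In general, let $G_r$ correspond to $\min(\rho,r)$. By (a), $G_r\to G$ in $L_{1,\infty}$. So the generalized singular numbers $\mu_t(G_r)$ converge to $\mu_t(G)$ for almost every $t\in(0,1)$. They lie between $\lambda$ and $M/t$, with $M$ independent of $r$. Since $\ell(G_r)=\int_0^1\log\mu_t(G_r)\,dt$, dominated convergence finishes the proof.
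\end{proof}

We also need Sylvester's law of inertia. Write $n(T)=\tau(\mathbf 1_{(0,\infty)}(T))$ for selfadjoint measurable $T$. Then $n(g^*Tg)=n(T)$ for every invertible measurable $g$. Indeed $g^*Tg\le g^*T_+g$, and the support of the latter has trace $n(T)$. So $n(g^*Tg)\le n(T)$, and the reverse inequality follows by using $g^{-1}$.

\begin{proof}[Proof of Theorem \ref{D}]
For $s>0$, inertia gives $n(\pm Z_\lambda-s)=n(\pm\tilde\rho-s\rho-s\lambda)$. Hence
$$\int_0^\infty n(\pm Z_\lambda-s)\,d\lambda=\frac1s\,\tau\big((\pm\tilde\rho-s\rho)_+\big).$$
On the other hand,
$$\tfrac12\tau\big(\log(1+Z_\lambda^2)\big)=\int_0^\infty\frac s{1+s^2}\big[n(Z_\lambda-s)+n(-Z_\lambda-s)\big]ds.$$
Integrate in $\lambda$. Then Lemma \ref{det}, \eqref{ent} and Tonelli's theorem give \eqref{id}.

Let $\tau(\rho)=1$ and $t=\|\tilde\rho\|_1\in[0,\infty]$, and let $N(s)$ be the numerator in \eqref{id}. Since $\rho\ge0$, we have $N(s)\le t$. With $e=\mathbf 1_{(0,\infty)}(\tilde\rho)$,
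$$\tilde\rho_+\le e(\tilde\rho-s\rho)_+e+s\,e\rho e,\qquad\tilde\rho_-\le e^\perp(-\tilde\rho-s\rho)_+e^\perp+s\,e^\perp\rho e^\perp.$$
Taking traces gives $t\le N(s)+s$. Thus $(t-s)_+\le N(s)\le t$, and integration yields \eqref{ZR}.

For sharpness, take $\rho=\operatorname{Re}\big(\frac{1+z}{1-z}\big)^\alpha$ on the circle, with $0\le\alpha<1$. Then $|\tilde\rho|=t\rho$ with $t=\tan(\pi\alpha/2)$, so $N(s)=(t-s)_+$ and the left bound is attained. Letting $t\to\infty$ shows that $\pi/2$ cannot be lowered.
\end{proof}

\begin{remark}
Since $\int_0^t\arctan s\,ds\ge\frac\pi2t-1-\log(1+t)$, every $\rho\ge0$ of trace $1$ with $D=D(\rho\|\Phi\rho)<\infty$ satisfies
$$\|\tilde\rho\|_1=\frac2\pi D+O\big(\log(2+D)\big),$$
with an absolute implied constant. For a density matrix, $D$ is the relative entropy of coherence. So the leading term of the trace norm of $(\mathrm{sgn}(j-k)\rho_{jk})$ depends only on the spectrum and the diagonal of $\rho$, and not on the ordering of the basis.
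\end{remark}

Theorems \ref{B} and \ref{D} together show that the dyadic and analytic Hardy spaces have the same positive cone.

\begin{corollary}
Let $\mathcal N$ be a von Neumann algebra with a normal faithful tracial state. Give $\M=L_\infty(\mathbb T)\bar\otimes\mathcal N$ the dyadic filtration starting at $\M_1=\mathcal N$. Then for all $f\in L_1^+(\M)$, with absolute constants,
$$\|f\|_{\Hh_1}\simeq\|f\|_1+\|\tilde f\|_1\simeq\|f\|_1+D\Big(f\,\Big\|\int_{\mathbb T}f\Big).$$
\end{corollary}

\end{document}
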